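\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\law}{Law}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\dtv}{d_{TV}}
\newcommand{\nb}[1]{\|#1\|_{\C^\beta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

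\begin{document}

\title{Weak uniqueness for singular stochastic equations\\ without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b$ be a distribution in the Besov space $\mathcal B^\alpha_{\infty,\infty}$. Butkovsky and Mytnik proved weak uniqueness for the stochastic heat equation with drift $b$ and space-time white noise when $\alpha>-3/2$, and for the SDE with drift $b$ and fractional Brownian noise of index $H\le 1/2$ when $\alpha>1/2-1/(2H)$. We give a short, self-contained proof of both theorems, including existence and the convergence of smooth approximations. We keep the generalized coupling, but estimate it through an energy identity. What remains to be bounded is then an expectation at a single time, and one telescoping sum bounds it. Stochastic sewing is not used, one argument covers both equations, and uniqueness requires only second moments.
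\end{abstract}

\tableofcontents

\section{Introduction}

Noise can make a differential equation well posed even when its drift is only a distribution. For Brownian noise in finite dimensions this is usually shown with It\^o's formula and a PDE. We study two equations for which that route is not available. The first is the stochastic heat equation with space-time white noise,
\begin{equation}\label{SHE}\tag{SHE}
\partial_t u_t(x)=\tfrac12\partial^2_{xx}u_t(x)+b(u_t(x))+\dot W_t(x),\qquad t\in(0,T],\ x\in[0,1],
\end{equation}
started from a bounded measurable function $u_0$. The second is the equation in $\R^d$
\begin{equation}\label{SDE}\tag{SDE}
dX_t=b(X_t)\,dt+dB^H_t,\qquad X_0=x_0,
\end{equation}
where $B^H$ is a fractional Brownian motion of index $H\in(0,1/2]$. The drift $b$ lies in $\C^\alpha:=\mathcal B^\alpha_{\infty,\infty}$. Butkovsky and Mytnik \cite{BM} showed that weak uniqueness holds for \eqref{SHE} if $\alpha>-3/2$, and for \eqref{SDE} if $\alpha>1/2-1/(2H)$. They also showed that solutions with smoothed drifts converge in law. The purpose of this paper is to give a much simpler proof of these results (Theorems~\ref{t:she} and~\ref{t:sde}).

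The proof in \cite{BM} couples an arbitrary solution $X$ to a process $Y$ which has a smooth drift $g$ and is pushed towards $X$. Its main work is to bound moments of weighted time integrals of $g(X_r)-g(Y_r)$ by stochastic sewing. Our observation is that this is more than the coupling needs. If one differentiates $\E|X_t-Y_t|^2$, the only term to estimate is
\begin{equation}\label{intro}
\E\bigl[(X_t-Y_t)\cdot(g(X_t)-g(Y_t))\bigr].
\end{equation}
This is an expectation at one fixed time, so no cancellations between different times have to be tracked. It is bounded by conditioning at a dyadic sequence of earlier times and summing a geometric series (Lemma~\ref{l:key}). The same lemma yields all the a priori bounds.

\subsection{Background, proof strategy, and related literature}

Pathwise uniqueness is known for \eqref{SHE} when $\alpha>-1$ \cite{ABLM} and for \eqref{SDE} when $\alpha>1-1/(2H)$ \cite{CG,Le}. Weak existence in the larger ranges above is due to Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} and to Galeati and Gerencs\'er \cite{GG}. For $H=1/2$, weak uniqueness was first obtained by PDE methods \cite{FIR,ZZ}. The argument of \cite{BM} is presented for Brownian noise in the lectures \cite[Section~4]{But}, and it is developed for bounded drifts and some $H>1/2$ in \cite{BLL}. Both of these works rely on L\^e's stochastic sewing lemma \cite{Le}.

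Several of our ingredients are borrowed. Pushing one process towards another, and paying for the push with Girsanov's theorem, comes from ergodic theory \cite{Hai,Mat,HMS}. Kulik and Scheutzow \cite{KS} turned this into a method for weak uniqueness. We take from \cite{BM} its use for distributional drifts, as well as a notation that covers both equations. Energy estimates for such couplings are standard for dissipative equations with regular coefficients \cite{GMR,BKS}, and Han \cite{Han} applies It\^o's formula to the distance in a reflection coupling for a heat equation with H\"older noise coefficient. Freezing a process shortly before a fixed time in order to expose a Gaussian increment goes back to work on densities \cite{FP,DR}. The count of exponents in our dyadic sum is the one that appears in the conditional-expectation hypothesis of the stochastic sewing lemma.

What is new, to our knowledge, is the single-time bound on \eqref{intro} and its use in place of sewing. It removes the sewing lemma, the Burkholder--Davis--Gundy inequality and the identification of limits of Riemann sums. Two smaller changes shorten the rest of the proof. We choose a push that is bounded, so Girsanov's theorem needs no localization. We also compare laws through finite-dimensional distributions, so uniqueness needs no estimates of suprema, no weighted norms and no backward uniqueness for the heat equation. Apart from standard facts about Gaussian kernels, fractional Brownian motion and weak convergence, we quote only Girsanov's theorem, Pinsker's inequality and Kolmogorov's continuity theorem. The paper \cite{BM} also contains a Wasserstein stability estimate and a strong uniqueness theorem in dimension one. We do not revisit those two results.

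Section~\ref{s:main} states the theorems and outlines the argument. Section~\ref{s:aux} proves the single-time bound and its consequences, and Section~\ref{s:proofs} proves the theorems. Two standard lemmas are verified in Appendix~\ref{s:app}.

\medskip
\textbf{Convention on constants.} The letter $C$ stands for a finite constant which need not be the same at each occurrence. It may depend on $d$, $H$, $T$, the moment exponent $m$, and the number $\beta$ fixed in \eqref{param}. Any other dependence is stated.

\section{Main results}\label{s:main}

Fix $T>0$. Let $\C_b^\infty$ be the space of smooth functions $\R^d\to\R^d$ that are bounded together with all their derivatives. Let $G_t$ be the Gaussian semigroup on $\R^d$, and let $\Gamma_t$ be the centered Gaussian density on $\R$ with variance $t$. We write $b_n\to b$ in $\C^{\alpha-}$ if $(b_n)$ is bounded in $\C^\alpha$ and converges to $b$ in $\C^\beta$ for every $\beta<\alpha$. For $b\in\C^\alpha$, the functions $G_{1/n}b\in\C_b^\infty$ form such a sequence. We put $\dtv(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$ and denote the norm of $L_m(\Omega)$ by $\|\cdot\|_m$. Filtrations $(\F_t)$ are complete, and $\E^t:=\E[\,\cdot\,|\F_t]$. The notions of solution below are those of \cite{BM}.

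\subsection{The stochastic heat equation}

Here $d=1$ and $D=[0,1]$. Let $P_t$ be the periodic or the Neumann heat semigroup on $D$. Its kernel $p_t(x,y)$ is, respectively,
\[
\sum_{n\in\Z}\Gamma_t(x-y+n)\qquad\text{or}\qquad \sum_{n\in\Z}\bigl(\Gamma_t(x-y+2n)+\Gamma_t(x+y+2n)\bigr).
\]
Given a space-time white noise $W$, let $V$ be the continuous version of
\begin{equation}\label{Vshe}
V_t(x):=\int_0^t\int_D p_{t-r}(x,y)\,W(dr,dy).
\end{equation}

\begin{definition}\label{d:she}
A \emph{weak solution} of \eqref{SHE} consists of an $(\F_t)$-space-time white noise $W$ and an adapted process $u_t=P_tu_0+K_t+V_t$. Here $K$ is continuous on $[0,T]\times D$, and for every sequence $(b_n)\subset\C_b^\infty$ with $b_n\to b$ in $\C^{\alpha-}$,
\[
\sup_{t\le T,\,x\in D}\Bigl|K_t(x)-\int_0^t\int_D p_{t-r}(x,y)\,b_n(u_r(y))\,dy\,dr\Bigr|\to0\quad\text{in probability.}
\]
The solution is of class $\V_{SHE}(\gamma)$ if for all $m\ge2$
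\[
\sup_{0<t\le T,\,x\in D}\|u_t(x)\|_m<\infty,\qquad \sup_{0<s<t\le T,\,x\in D}\frac{\|K_t(x)-P_{t-s}K_s(x)\|_m}{(t-s)^\gamma}<\infty.
\]
\end{definition}

The deterministic term $Pu_0$ may be discontinuous at $t=0$. Statements about the law of $u$ therefore refer to the law of $u-Pu_0$ on $\C([0,T]\times D)$. When $Pu_0$ is continuous, they are equivalent to the same statements about $u$ in $\C([0,T],\C(D))$.

\begin{theorem}[{\cite[Theorem~2.6]{BM}}]\label{t:she}
Let $\alpha>-3/2$, $b\in\C^\alpha$, and let $u_0$ be bounded and measurable.
\begin{enumerate}
\item[(i)] Equation \eqref{SHE} has a weak solution of class $\V_{SHE}(5/8)$, and all such solutions have the same law.
\item[(ii)] Let $(b_n)\subset\C_b^\infty$ converge to $b$ in $\C^{\alpha-}$, and let $u^n$ be the strong solution with drift $b_n$ and initial condition $u_0$. Then $u^n$ converges in law to the solution from (i).
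\end{enumerate}
\end{theorem}

\subsection{SDEs driven by fractional Brownian motion}

We call $B^H$ an \emph{$(\F_t)$-fractional Brownian motion} if, for some $d$-dimensional $(\F_t)$-Brownian motion $W$,
\begin{equation}\label{Vsde}
B^H_t=\int_0^t k_H(t,s)\,dW_s .
\end{equation}
Here $k_{1/2}=1$, and for $H<1/2$ the kernel is (see \cite{NO})
\[
k_H(t,s)=c_H\Bigl((s/t)^{\frac12-H}(t-s)^{H-\frac12}+(\tfrac12-H)s^{\frac12-H}\int_s^t(r-s)^{H-\frac12}r^{H-\frac32}\,dr\Bigr),\quad c_H>0.
\]

\begin{definition}\label{d:sde}
A \emph{weak solution} of \eqref{SDE} consists of an $(\F_t)$-fractional Brownian motion $B^H$ and a continuous adapted process $X=x_0+K+B^H$ such that, for every sequence $(b_n)\subset\C_b^\infty$ with $b_n\to b$ in $\C^{\alpha-}$,
\[
\sup_{t\le T}\Bigl|K_t-\int_0^t b_n(X_r)\,dr\Bigr|\to0\quad\text{in probability.}
\]
The solution is of class $\V(\gamma)$ if $\sup_{s<t}\|K_t-K_s\|_m/(t-s)^\gamma<\infty$ for all $m\ge2$.
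\end{definition}

\begin{theorem}[{\cite[Theorem~2.9]{BM}}]\label{t:sde}
Let $H\in(0,1/2]$, $\alpha>\frac12-\frac1{2H}$, $b\in\C^\alpha$ and $x_0\in\R^d$.
\begin{enumerate}
\item[(i)] Equation \eqref{SDE} has a weak solution of class $\V(\frac{1+H}2)$, and the law of $(X,B^H)$ is the same for all such solutions.
\item[(ii)] Let $(b_n)\subset\C_b^\infty$ converge to $b$ in $\C^{\alpha-}$, let $x_n\to x_0$, and let $X^n$ be the strong solution with drift $b_n$ and initial condition $x_n$. Then $(X^n,B^H)$ converges in law in $\C([0,T],\R^{2d})$ to the solution from (i).
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives uniqueness in the larger classes in which the moment conditions are imposed only for $m=2$.
\end{remark}

\subsection{Overview of the proofs}

This subsection is informal. Let $X$ solve \eqref{SDE} with $\alpha<0$, let $g$ be smooth and very close to $b$, and let
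\[
dY_t=g(Y_t)\,dt+\lambda(X_t-Y_t)\,dt+dB^H_t,\qquad Y_0=x_0.
\]
Put $\Delta:=X-Y$ and $e:=\sup_t\|\Delta_t\|_2$. By Girsanov's theorem, the law of $Y$ is within $C\lambda e$ of the law of the solution with drift $g$, and the latter does not depend on $X$. So it suffices to show that $\lambda e\to0$ as $\lambda\to\infty$. Neglecting $b-g$, we have
\[
\tfrac12\tfrac{d}{dt}\E|\Delta_t|^2=-\lambda\E|\Delta_t|^2+\E\bigl[\Delta_t\cdot(g(X_t)-g(Y_t))\bigr].
\]

In the last term, freeze $\Delta$, $X-B^H$ and $Y-B^H$ at time $t-\ell$. Averaging over the noise after that time turns $g$ into a function with Lipschitz constant of order $\ell^{(\alpha-1)H}$. Now move the freezing time to $t-\ell/2$. This changes the frozen quantities by $\ell^{(1+H)/2}$. It therefore changes the expectation by at most a multiple of $e\,\ell^\delta$, where $\delta=(\alpha-1)H+(1+H)/2$. The inequality $\delta>0$ is exactly the hypothesis of Theorem~\ref{t:sde}. Summing over $\ell=h,h/2,h/4,\dots$ gives
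\[
\bigl|\E\bigl[\Delta_t\cdot(g(X_t)-g(Y_t))\bigr]\bigr|\lesssim h^{\delta}(h^{-1}e^2+e).
\]
With $h=1/\lambda$ the first term is absorbed by the damping, and $\lambda e\lesssim\lambda^{-\delta}$ follows. For \eqref{SHE} the same computation is applied to $r\mapsto P_{t-r}\Delta_r(x)$, with $1/4$ in place of $H$.

\section{Preliminaries and auxiliary bounds}\label{s:aux}

\subsection{A common setting}

From now on we treat the two equations together. For \eqref{SHE} put $\kappa:=1/4$. For \eqref{SDE} put $\kappa:=H$, $V:=B^H$, $u:=X$, $u_0:=x_0$, let $D$ be a single point, let $P_t$ be the identity, and read $\int_Dp_t(x,y)\varphi(y)\,dy$ as $\varphi(x)$. In both cases a solution has the form $u=Pu_0+K+V$, and the hypothesis is $\alpha>\frac12-\frac1{2\kappa}$. We fix
\begin{equation}\label{param}
\beta\in\Bigl(\frac12-\frac1{2\kappa},\ \alpha\wedge0\Bigr),\qquad \tau:=\frac{1+\kappa}2,\qquad \delta:=\tau+(\beta-1)\kappa\in(0,1).
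\end{equation}

A \emph{field} is a progressively measurable process $A\colon[0,T]\times D\times\Omega\to\R^d$. We write
\[
\|A\|_m:=\sup_{t,x}\|A_t(x)\|_m,\qquad [A]_m:=\sup_{s<t,\,x}\frac{\|A_t(x)-P_{t-s}A_s(x)\|_m}{(t-s)^\tau},\qquad (\I A)_t:=\int_0^tP_{t-r}A_r\,dr.
\]
For a process $\theta$ indexed by a time interval only, $\|\theta\|_m$ and $[\theta]_m$ are defined in the same way, with $P$ the identity. For a field $A$ and a point $(t,x)$, define the adapted process
\[
A^{t,x}_r:=P_{t-r}A_r(x),\qquad r\in[0,t].
\]
The semigroup property and Minkowski's inequality give
\begin{equation}\label{elem}
\|A^{t,x}\|_m\le\|A\|_m,\qquad [A^{t,x}]_m\le[A]_m,\qquad (\I A)^{t,x}_r=\int_0^rA^{t,x}_{r'}\,dr',\qquad [\I A]_m\le C\|A\|_m .
\end{equation}
Moreover, $\|A\|_m\le C[A]_m$ if $A_0=0$. The process $K$ of a weak solution is continuous and $K_0=0$. Hence the solution belongs to the class in Theorem~\ref{t:she} or~\ref{t:sde} if and only if $[K]_m<\infty$ for all $m\ge2$; for \eqref{SHE}, Fatou's lemma supplies the case $s=0$.

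Let $g\in\C_b^\infty$ and $w\in\C([0,T]\times D,\R^d)$. By Picard iteration and Gronwall's lemma, the equation $k=\I g(Pu_0+k+w)$ has a unique continuous solution $k=:\Phi_g(w)$, and the map $\Phi_g$ is continuous. The strong solution with drift $g$ is $Pu_0+\Phi_g(V)+V$.

We need two standard properties of the noise and a form of Kolmogorov's criterion. Both lemmas are proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:noise}
(i) Let $f\in\C_b^\infty$, $0\le r<t\le T$, $y\in D$, and let $\xi,\eta$ be $\F_r$-measurable. Then
\begin{align}
|\E^rf(V_t(y)+\xi)|&\le C\nb{f}(t-r)^{\delta-\tau+\kappa},\label{sm0}\\
|\E^r[f(V_t(y)+\xi)-f(V_t(y)+\eta)]|&\le C\nb{f}(t-r)^{\delta-\tau}|\xi-\eta|.\label{sm1}
\end{align}
(ii) If a field $\rho$ is bounded by a deterministic constant, then
\[
\dtv(\law(V+\I\rho),\law(V))\le C\|\rho\|_2.
\]
\end{lemma}

\begin{lemma}\label{l:kolm}
If $A$ is a continuous field with $A_0=0$, then $\E\|A\|_{\C^{1/16}([0,T]\times D)}\le C[A]_{16}$.
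\end{lemma}

\subsection{The single-time bound}

\begin{lemma}\label{l:key}
Let $m\ge2$, $m':=m/(m-1)$, $h\in(0,1]$, $0\le s<t\le T$, $y\in D$ and $f\in\C_b^\infty$. Let $u=Pu_0+K+V$, where $K$ is any field with $[K]_m<\infty$. Let $\theta$ be an adapted $\R^d$-valued process on $[s,t]$ with $\theta_s=0$ and $[\theta]_{m'}<\infty$. Then
\begin{equation}\label{key1}
\bigl|\E[\theta_t\cdot f(u_t(y))]\bigr|\le C\nb{f}\,[\theta]_{m'}(t-s)^\kappa\bigl(h^{-1}+h^\delta[K]_m\bigr).
\end{equation}
If $m=2$ and $v=Pu_0+L+V$ for another field $L$ with $[L]_2<\infty$, then
\begin{multline}\label{key2}
\bigl|\E[\theta_t\cdot(f(u_t(y))-f(v_t(y)))]\bigr|\\
\le C\nb{f}\,h^\delta\Bigl(\bigl(h^{-1}\|\theta\|_2+[\theta]_2\bigr)\|K-L\|_2+\|\theta\|_2\bigl([K]_2+[L]_2\bigr)\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
For $n\ge0$ put
\[
\ell_n:=2^{-n}(h\wedge(t-s)),\qquad t_n:=t-\ell_n,\qquad U_n:=P_tu_0(y)+K^{t,y}_{t_n}+V_t(y).
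\]
Then $U_n-V_t(y)$ is $\F_{t_n}$-measurable and $U_n\to u_t(y)$ in $L_m$. Since $t_n-t_{n-1}=\ell_n$, we have
\[
\|U_n-U_{n-1}\|_m\le[K]_m\ell_n^\tau,\qquad \|\theta_{t_n}-\theta_{t_{n-1}}\|_{m'}\le[\theta]_{m'}\ell_n^\tau.
\]
As $f$ is bounded and Lipschitz, $\theta_{t_n}\cdot f(U_n)\to\theta_t\cdot f(u_t(y))$ in $L_1$. Telescoping gives
\begin{align}\label{tel}
\E[\theta_t\cdot f(u_t(y))]=\E[\theta_{t_0}\cdot f(U_0)]&+\sum_{n\ge1}\E\bigl[(\theta_{t_n}-\theta_{t_{n-1}})\cdot\E^{t_n}f(U_n)\bigr]\notag\\
&+\sum_{n\ge1}\E\bigl[\theta_{t_{n-1}}\cdot\E^{t_n}(f(U_n)-f(U_{n-1}))\bigr].
\end{align}
If $t-s\le h$, the first term vanishes because $\theta_{t_0}=\theta_s=0$. Otherwise $\ell_0=h$, and we condition that term on $\F_{t_0}$.

Apply \eqref{sm0} to the first term and to the first sum, and \eqref{sm1} to the second sum. By H\"older's inequality, the three parts of \eqref{tel} are bounded by $C\nb f$ times
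\[
\|\theta\|_{m'}h^{\delta-\tau+\kappa},\qquad [\theta]_{m'}\sum_n\ell_n^{\delta+\kappa},\qquad \|\theta\|_{m'}[K]_m\sum_n\ell_n^{\delta},
\]
respectively. Now $\sum_n\ell_n^\delta\le Ch^\delta$, $\ell_n\le t-s$, and $\|\theta\|_{m'}\le[\theta]_{m'}(t-s)^\tau\le C[\theta]_{m'}(t-s)^\kappa$. This proves \eqref{key1}.

For \eqref{key2}, define $U_n'$ with $L$ in place of $K$, and subtract from \eqref{tel} the same identity for $v$. The two second sums are bounded separately, as above. The first term and the first sum now contain $f(U_n)-f(U_n')$. To these we apply \eqref{sm1}, using $\|U_n-U_n'\|_2\le\|K-L\|_2$. The three parts are then bounded by $C\nb f$ times
\[
\|\theta\|_2\,h^{\delta-\tau}\|K-L\|_2,\qquad [\theta]_2\|K-L\|_2\sum_n\ell_n^\delta,\qquad \|\theta\|_2([K]_2+[L]_2)\sum_n\ell_n^\delta .
\]
Since $h^{-\tau}\le h^{-1}$, this gives \eqref{key2}.
\end{proof}

\subsection{Bounds for the drift}

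Estimates of the following type are usually obtained by stochastic sewing \cite{Le,ABLM,GG,BM}. Here the chain rule suffices.

\begin{lemma}\label{l:int}
Let $m\ge2$, $h\in(0,1]$, $f\in\C_b^\infty$ and $u=Pu_0+K+V$, where $[K]_m<\infty$. Then
\[
[\I f(u)]_m\le C\nb f\bigl(h^{-1}+h^\delta[K]_m\bigr).
\]
\end{lemma}

\begin{proof}
Put $J:=\I f(u)$ and $M:=[J]_m$, which is finite because $f$ is bounded. Fix $s<t$ and $x$. For $r\in[s,t]$ let
\[
a_r:=J^{t,x}_r-J^{t,x}_s,\qquad\theta_r:=|a_r|^{m-2}a_r .
\]
By \eqref{elem}, $[a]_m\le M$ and $\|a\|_m\le M(t-s)^\tau$. Since $|\theta_r-\theta_{r'}|\le C(|a_r|+|a_{r'}|)^{m-2}|a_r-a_{r'}|$, H\"older's inequality gives $[\theta]_{m'}\le CM^{m-1}(t-s)^{(m-2)\tau}$. By the chain rule and \eqref{key1}, applied on each interval $[s,r]$,
\begin{align*}
\E|a_t|^m&=m\int_s^t\int_Dp_{t-r}(x,y)\,\E[\theta_r\cdot f(u_r(y))]\,dy\,dr\\
&\le C\nb f\,M^{m-1}(t-s)^{(m-2)\tau+1+\kappa}\bigl(h^{-1}+h^\delta[K]_m\bigr).
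\end{align*}
Here $a_t=J_t(x)-P_{t-s}J_s(x)$, and the exponent of $t-s$ equals $m\tau$. Dividing by $(t-s)^{m\tau}$ and taking the supremum, we get $M^m\le C\nb fM^{m-1}(h^{-1}+h^\delta[K]_m)$. The claim follows.
\end{proof}

\begin{corollary}\label{c:apriori}
Let $g\in\C_b^\infty$.
\begin{enumerate}
\item[(i)] If $u=Pu_0+K+V$ is a weak solution with drift $b$ and $[K]_2<\infty$, then
\[
[K-\I g(u)]_2\le C\nb{b-g}(1+[K]_2).
\]
\item[(ii)] Let $m\ge2$ and $\nb g\le R$. Suppose that fields $L$ and $\rho$ satisfy $\|\rho\|_m<\infty$ and $L=\I(g(v)+\rho)$, where $v=Pu_0+L+V$. Then
\[
[L]_m\le C_R(1+\|\rho\|_m),
\]
where $C_R$ depends on $R$ but not otherwise on $g$, and not on $u_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Lemma~\ref{l:int} with $h=1$ and $f=G_{1/n}b-g$. Let $n\to\infty$, using the definition of a solution and Fatou's lemma.

(ii) By \eqref{elem}, $[L]_m<\infty$. Lemma~\ref{l:int} then gives $[L]_m\le CR(h^{-1}+h^\delta[L]_m)+C\|\rho\|_m$. Choose $h$ so that $CRh^\delta\le1/2$.
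\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Weak uniqueness}

The next proposition says that every solution is close to the solution with a smooth drift, driven by a noise whose law is close to that of $V$.

\begin{proposition}\label{p:coupling}
Let $u=Pu_0+K+V$ be a weak solution with drift $b$ and $[K]_2<\infty$. There are constants $\lambda_0\ge1$ and $C$, depending on $\nb b$ and $[K]_2$, with the following property. If $\lambda\ge\lambda_0$, $g\in\C_b^\infty$ and $\nb{b-g}\le1/\lambda$, then there is a continuous field $\wt V$ such that
\begin{equation}\label{coupling}
\|K-\Phi_g(\wt V)\|_2+\|V-\wt V\|_2+\dtv(\law(\wt V),\law(V))\le C\lambda^{-\delta/2}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof constants may depend on $\nb b$ and $[K]_2$. Note that $\nb g\le\nb b+1$.

\textbf{Step 1: the coupling.} Put $J:=\I g(u)$. Let $L$ be the continuous field that solves
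\[
L=\I\bigl(g(v)+\lambda(J-L)\bigr),\qquad v:=Pu_0+L+V.
\]
It exists by Picard iteration, since the right-hand side is Lipschitz in $L$. The difference $\Delta:=J-L$ satisfies
\begin{equation}\label{Delta}
\Delta=\I\bigl(g(u)-g(v)-\lambda\Delta\bigr).
\end{equation}
By Gronwall's lemma, $|\Delta|\le2Te^{\lambda T}\sup|g|$. In particular, $z:=\lambda\|\Delta\|_2$ is finite. Corollary~\ref{c:apriori} gives $[K-J]_2\le C/\lambda$ and $[L]_2\le C(1+z)$. Consequently
\begin{equation}\label{bounds}
[L]_2+[\Delta]_2\le C(1+z),\qquad \|K-L\|_2\le\|K-J\|_2+\|\Delta\|_2\le C(1+z)/\lambda .
\end{equation}

\textbf{Step 2: the energy estimate.} Fix $(t,x)$ and put $a:=\Delta^{t,x}$. By \eqref{elem} and \eqref{Delta}, $a_0=0$ and
\[
\tfrac{d}{dr}a_r=-\lambda a_r+P_{t-r}\bigl(g(u_r)-g(v_r)\bigr)(x)\quad\text{for a.e. }r\in[0,t].
\]
Differentiating $e^{2\lambda r}|a_r|^2$ and using $a_t=\Delta_t(x)$, we obtain
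\[
\E|\Delta_t(x)|^2=2\int_0^te^{-2\lambda(t-r)}\int_Dp_{t-r}(x,y)\,\E\bigl[a_r\cdot(g(u_r(y))-g(v_r(y)))\bigr]\,dy\,dr .
\]
Apply \eqref{key2} on $[0,r]$ with $\theta=a$ and $h=1/\lambda$. Since $\|a\|_2\le z/\lambda$ and $[a]_2\le[\Delta]_2$, the bounds \eqref{bounds} show that the inner expectation is at most $C\lambda^{-1-\delta}(1+z)^2$. The integral in $r$ contributes another factor $1/\lambda$. Taking the supremum over $(t,x)$ and multiplying by $\lambda^2$ gives
\[
z^2\le C\lambda^{-\delta}(1+z)^2 .
\]
Choose $\lambda_0$ so that $C\lambda_0^{-\delta}\le1/4$. For $\lambda\ge\lambda_0$ we first get $z\le1$, and then $z\le C\lambda^{-\delta/2}$.

\textbf{Step 3: moving the push into the noise.} Put $S:=\I(\lambda\Delta)$ and $\wt V:=V+S$. Then $L-S=\I g(v)$ and $v=Pu_0+(L-S)+\wt V$, that is, $L-S=\Phi_g(\wt V)$. We have $\|S\|_2\le Tz$, and $\|K-L\|_2\le C/\lambda$ by \eqref{bounds}. This bounds the first two terms in \eqref{coupling}. The third is at most $Cz$ by Lemma~\ref{l:noise}(ii), because $\lambda\Delta$ is bounded.
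\end{proof}

\begin{proof}[Proof of uniqueness in Theorems~\ref{t:she} and~\ref{t:sde}]
Let $u=Pu_0+K+V$ be a weak solution with $[K]_2<\infty$. Let $\varphi(k,w)$ be a bounded Lipschitz function of the values of $k$ and $w$ at finitely many points of $[0,T]\times D$. In the setting of Proposition~\ref{p:coupling},
\begin{align*}
|\E\varphi(K,V)-\E\varphi(\Phi_g(\wt V),\wt V)|&\le C_\varphi\bigl(\|K-\Phi_g(\wt V)\|_2+\|V-\wt V\|_2\bigr),\\
|\E\varphi(\Phi_g(\wt V),\wt V)-\E\varphi(\Phi_g(V),V)|&\le C_\varphi\,\dtv(\law(\wt V),\law(V)).
\end{align*}
Take $g=g_n:=G_{1/n}b$ and $\lambda=(\nb{b-g_n}+1/n)^{-1}$, which tends to infinity. By \eqref{coupling},
\[
\E\varphi(K,V)=\lim_{n\to\infty}\E\varphi(\Phi_{g_n}(V),V).
\]
The right-hand side does not depend on the solution. Hence the finite-dimensional distributions of the continuous process $(K,V)$ are uniquely determined, and so is its law.
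\end{proof}

\subsection{Existence and convergence of approximations}

This part is the usual compactness argument, as in \cite{ABLM,GG}.

\begin{proof}[End of the proof of Theorems~\ref{t:she} and~\ref{t:sde}]
Let $(b_n)\subset\C_b^\infty$ converge to $b$ in $\C^{\alpha-}$. Write the approximate solutions as $u^n=Pu_0^n+K^n+V$ with $K^n=\I b_n(u^n)$. Here $u_0^n=u_0$ for \eqref{SHE} and $u_0^n=x_n$ for \eqref{SDE}. By Corollary~\ref{c:apriori}(ii) with $\rho=0$, we have $\sup_n[K^n]_m<\infty$ for every $m$. By Lemma~\ref{l:kolm}, the sequence $(K^n)$ is tight. Lemma~\ref{l:int} with $h=1$ and Lemma~\ref{l:kolm} also give, for all $g\in\C_b^\infty$,
\begin{equation}\label{approx}
\E\sup_{t,x}\bigl|K^n_t(x)-(\I g(u^n))_t(x)\bigr|\le C\nb{b_n-g},
\end{equation}
with $C$ independent of $n$ and $g$.

Regard $W$ as a continuous process; in the case of white noise, identify it with the Brownian sheet. Let $(K,V,W)$ be any limit point in law of $(K^n,V,W)$, and put $u:=Pu_0+K+V$. The law of $(V,W)$ does not change in the limit, so \eqref{Vshe} or \eqref{Vsde} still holds. The increments of $W$ after time $t$ are independent of the path of $(K^n,W)$ up to time $t$, and independence is preserved by weak limits. Thus $W$ is a white noise, respectively a Brownian motion, for the completed filtration generated by $(K,W)$, and $u$ is adapted to this filtration.

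By Fatou's lemma for weak convergence, $[K]_m<\infty$ for all $m$. The supremum in \eqref{approx} is a continuous function of $(u_0^n,K^n,V)$ in the uniform norm. The same lemma therefore yields
\[
\E\sup_{t,x}\bigl|K_t(x)-(\I g(u))_t(x)\bigr|\le C\nb{b-g},\qquad g\in\C_b^\infty .
\]
Letting $g$ run through an arbitrary sequence that converges to $b$ in $\C^{\alpha-}$, we see that $u$ is a weak solution in the required class. With $b_n=G_{1/n}b$ and $u_0^n=u_0$, this completes the proof of part (i) of both theorems. By uniqueness, all limit points of the tight sequence $(K^n,V)$ have the same law. So the whole sequence converges in law, which proves part (ii).
\end{proof}

\appendix
\section{Proofs of the standard lemmas}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:noise}]
(i) The vector $V_t(y)-\E^rV_t(y)$ is independent of $\F_r$ and is centered Gaussian with covariance $\sigma^2\mathrm{Id}$. We claim that $\sigma^2\ge c(t-r)^{2\kappa}$ for some $c>0$. For \eqref{SHE},
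\[
\sigma^2=\int_0^{t-r}p_{2s}(y,y)\,ds\ge\int_0^{t-r}(4\pi s)^{-1/2}\,ds.
\]
For \eqref{SDE}, $\sigma^2\ge\int_{(r+t)/2}^tk_H(t,s)^2\,ds$, and $k_H(t,s)\ge c(t-s)^{H-1/2}$ for $s\ge t/2$. The claim follows in both cases.

Now $\E^rf(V_t(y)+\xi)=G_{\sigma^2}f(\E^rV_t(y)+\xi)$. As $\beta<0$ and $\sigma$ is bounded, the standard heat semigroup estimates (see, e.g., \cite[Proposition~3.7]{BDG}) give
\[
\sup|G_{\sigma^2}f|\le C\sigma^{\beta}\nb f,\qquad\sup|\nabla G_{\sigma^2}f|\le C\sigma^{\beta-1}\nb f .
\]
Since $(\beta-1)\kappa=\delta-\tau$, we obtain \eqref{sm0} and \eqref{sm1}.

(ii) For \eqref{SHE}, and for \eqref{SDE} with $H=1/2$, put $q:=\rho$. For $H<1/2$ put
\[
q_t:=c_H'\,t^{H-\frac12}\int_0^t(t-s)^{-H-\frac12}s^{\frac12-H}\rho_s\,ds .
\]
With the appropriate constant $c_H'$, we have $\int_0^tk_H(t,s)q_s\,ds=\int_0^t\rho_s\,ds$ \cite[formula~(13)]{NO}. Note that $|q_t|\le C\int_0^t(t-s)^{-H-1/2}|\rho_s|\,ds$ and that this kernel is integrable.

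In every case $q$ is bounded and adapted, and $\E\int_0^T|q_t|^2dt\le C\|\rho\|_2^2$, where $|\cdot|$ is the norm of $L_2(D)$ or of $\R^d$. Moreover, $V+\I\rho$ is given by \eqref{Vshe} or \eqref{Vsde} with $W$ replaced by $\wt W:=W+\int_0^\cdot q_t\,dt$. Define
\[
d\Q:=\exp\Bigl(-\int_0^T\langle q_t,dW_t\rangle-\frac12\int_0^T|q_t|^2\,dt\Bigr)\,d\P .
\]
By Girsanov's theorem \cite[Section~10.2]{DZ}, $\Q$ is a probability measure under which $\wt W$ has the law that $W$ has under $\P$. So the $\Q$-law of $V+\I\rho$ is the $\P$-law of $V$. By Pinsker's inequality \cite[Lemma~2.5]{Tsy}, the distance in question is at most
\[
\dtv(\P,\Q)\le\Bigl(\frac12\,\E\log\frac{d\P}{d\Q}\Bigr)^{1/2}=\frac12\Bigl(\E\int_0^T|q_t|^2\,dt\Bigr)^{1/2}\le C\|\rho\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kolm}]
Let $s\le t$ and $x,y\in D$, with $\varepsilon:=t-s+|x-y|>0$. Put $r:=(s-\sqrt\varepsilon)\vee0$ and write
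\[
A_t(x)-A_s(y)=\bigl(A_t(x)-A^{t,x}_r\bigr)-\bigl(A_s(y)-A^{s,y}_r\bigr)+\bigl(A^{t,x}_r-A^{s,y}_r\bigr).
\]
Since $t-r\le C\sqrt\varepsilon$ and $\tau\ge1/2$, the first two terms have $L_{16}$ norm at most $C[A]_{16}\,\varepsilon^{1/4}$. The third term vanishes if $r=0$ or if $D$ is a point. Otherwise $s-r=\sqrt\varepsilon$, and its norm is at most $\|A\|_{16}$ times
\[
\int_D|p_{t-r}(x,w)-p_{s-r}(y,w)|\,dw\le C\Bigl(\frac{|x-y|}{\sqrt{s-r}}+\frac{t-s}{s-r}\Bigr)\le C\sqrt\varepsilon .
\]
The first inequality follows from the series for $p$ and the bounds $\|\partial_x\Gamma_t\|_{L_1(\R)}\le Ct^{-1/2}$, $\|\partial_t\Gamma_t\|_{L_1(\R)}\le Ct^{-1}$. Hence $\|A_t(x)-A_s(y)\|_{16}\le C[A]_{16}\,\varepsilon^{1/4}$. Kolmogorov's continuity theorem in two parameters completes the proof, because $\frac1{16}<\frac14-\frac2{16}$.
\end{proof}

\end{document}
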